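\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alb}{\mathrm{Alb}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Gradient flows of one-forms and homology fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Schreieder and Yang which, for a morphism to a simple complex torus, reduces Kotschick's conjecture to the conjecture of Bobadilla and Koll\'ar. The proof uses gradient flows and compactly supported cohomology in place of perverse sheaves, generic vanishing and the microlocal index formula. It works directly over the integers and applies to all compact complex manifolds.
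\end{abstract}

\maketitle

\section{Introduction}

Kotschick \cite{Kot} asked whether a compact K\"ahler manifold that fibers smoothly over the circle must carry a nowhere vanishing holomorphic one-form. Schreieder and Yang \cite{SY} formulated a relative version, which specializes to this question for the Albanese morphism.

\begin{conjecture}\label{conj:K}
For a morphism $f:X\to A$ from a compact K\"ahler manifold to a complex torus, each of the following conditions implies the other:
\begin{itemize}
\item[(A)] $f^*\omega$ vanishes nowhere for some $\omega\in H^0(A,\Omega^1_A)$;
\item[(B)] some class in $f^*H^1(A,\R)$ contains a closed real one-form that vanishes nowhere.
\end{itemize}
\end{conjecture}

By \cite{Tis}, condition (B) amounts to the existence of a smooth fiber bundle $g:X\to S^1$ with $g^*H^1(S^1,\R)\subseteq f^*H^1(A,\R)$.

A proper morphism $f$ is a \emph{$\Z$-homology fiber bundle} if its target is covered by open sets $U$ such that $H_*(f^{-1}(a),\Z)\to H_*(f^{-1}(U),\Z)$ is bijective for all $a\in U$. The second conjecture that concerns us is due to Bobadilla and Koll\'ar \cite[Conjecture 3]{BK}.

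\begin{conjecture}\label{conj:BK}
A proper morphism of complex manifolds which is a $\Z$-homology fiber bundle is a submersion.
\end{conjecture}

The purpose of this paper is to give a simpler proof of the following theorem. For K\"ahler manifolds it is due to Schreieder and Yang \cite[Theorem A and Corollary 3.4]{SY}.

\begin{mainthm}\label{thm:main}
Let $f:X\to A$ be a morphism from a compact connected complex manifold to a simple complex torus. If \textup{(B)} holds, then $f$ is a $\Z$-homology fiber bundle. Consequently, if Conjecture \ref{conj:BK} holds for $f$, then \textup{(A)} and \textup{(B)} are equivalent.
\end{mainthm}

The proof in \cite{SY} studies the perverse direct images of the constant sheaf over fields of every characteristic. It uses the generic vanishing theorem of Bhatt--Schnell--Scholze \cite{BSS}, a theorem of Kr\"amer--Weissauer \cite{KW} that rests on characteristic cycles and the microlocal index formula, and results of Liu--Maxim--Wang \cite{LMW} to return to $\Z$. Dutta--Hao--Liu \cite{DHL} had treated complex coefficients for projective $X$, and later reproved the integral statement in that case, again with perverse sheaves and the index formula. When $A$ is an elliptic curve, one can instead use the argument with constructible sheaves on Riemann surfaces in \cite[\S 3]{CKSW2}.

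We use none of these tools. Let $V$ be the universal cover of $A$ and let $\pi:Y\to V$ be the pullback of $f$. Call a function on $Y$ acyclic if its closed sublevel sets have no compactly supported cohomology. Condition (B) gives one real linear form $\ell\neq 0$ on $V$ such that $\ell\circ\pi$ is acyclic up to a bounded error. A gradient flow removes the error and carries the conclusion to nearby linear forms, hence to all of them (Proposition \ref{prop:acyclic}). Letting a half-space roll around a ball $B\subset V$, we then find that $\pi^{-1}(B)$ has the same homology as $Y$ (Lemma \ref{lem:balls}). The only outside results needed are the formal properties of $H^*_c$, Poincar\'e duality, and basic facts on analytic sets, including Remmert's proper mapping theorem and triangulability.

Several of the ideas come from elsewhere. It is classical in Picard--Lefschetz theory that the gradient flow of the real part of a holomorphic function has no connecting orbits after a generic rotation. For holomorphic one-forms this underlies the comparison of global and local Betti cohomology by Kontsevich--Soibelman \cite{KoSo}, of which formula \eqref{eq:split} below is a variant. The use of stable sets and the variation of the one-form are modelled on the Conley index and its continuation \cite{Con,RS}. Changing a closed form away from its zeros while keeping the flow is a standard device of Morse--Novikov theory, see e.g.\ \cite[Lemma 6.1]{Schuetz}. Lemma \ref{lem:balls} is an instance of the inversion of the Radon transform of sheaves, cf.\ \cite[\S 3.7]{KS} and \cite{Gao}. We prove what we need of each of these.

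Both conjectures are now known to fail in general, by work of Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CK,SW,CKSW1}. There are morphisms to elliptic curves which satisfy (B) but not (A), so the hypothesis in the last sentence of Theorem \ref{thm:main} cannot be omitted. It does hold in relative dimension at most one, and we recover the main application of \cite{SY}.

\begin{maincor}\label{cor:main}
Conjecture \ref{conj:K} is true if $A$ is simple and $\dim A\geq\dim X-1$. In particular, Kotschick's question has a positive answer if $\Alb(X)$ is simple and $b_1(X)\geq 2\dim X-2$.
\end{maincor}

\section{Gradient flows over complex tori}

In this section we compute the cohomology of sublevel sets by means of flows.

All coefficients are $\Z$. We write $H_*$ for singular homology and $H^*_c$ for sheaf cohomology with compact supports. We apply the latter only to locally closed subsets of manifolds, and use two standard facts, see \cite[\S\S 2.5--2.7]{KS}.
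\begin{itemize}
\item[(H1)] A closed subset $T\subseteq P$ gives a long exact sequence
\[ \cdots\to H^i_c(P\setminus T)\to H^i_c(P)\to H^i_c(T)\to\cdots, \]
and $H^*_c$ takes disjoint unions of open sets to direct sums.
\item[(H2)] Let $p:P\to Q$ be continuous. If $H^*_c$ vanishes on every fiber of $p$, then $H^*_c(P)=0$. If $p$ is proper and all its fibers are closed disks or points, then $H^*_c(Q)\cong H^*_c(P)$.
\end{itemize}
Both parts of (H2) follow from the Leray spectral sequence, since the stalks of $R^jp_!\Z$ are the groups $H^j_c$ of the fibers.

\begin{definition}
A continuous real function $w$ on a manifold is \emph{acyclic} if $H^*_c(\{w\leq t\})=0$ for all $t\in\R$. It is \emph{almost acyclic} if it differs from an acyclic function by a bounded function.
\end{definition}

\begin{lemma}\label{lem:flow}
Let $\xi$ be a complete vector field on a manifold, with flow $\phi_s$. Let $w$ be a smooth function with $dw(\xi)>0$ wherever $\xi\neq0$, and put
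\[ T(w,t):=\{y\mid w(\phi_sy)\leq t\text{ for all }s\geq0\}. \]
Then the restriction map $H^*_c(\{w\leq t\})\to H^*_c(T(w,t))$ is an isomorphism.
\end{lemma}

\begin{proof}
The set $T(w,t)$ is closed in $\{w\leq t\}$. Let $O$ be its complement. For $y\in O$, the function $s\mapsto w(\phi_sy)$ has positive derivative and eventually exceeds $t$. It therefore equals $t$ at a unique time $\tau(y)\geq0$, which is continuous in $y$ by the implicit function theorem. Thus $y\mapsto(\phi_{\tau(y)}y,\tau(y))$ is a homeomorphism
\[ O\cong\{w=t,\ \xi\neq0\}\times[0,\infty), \]
with inverse $(z,s)\mapsto\phi_{-s}z$. Since $H^*_c([0,\infty))=0$, we get $H^*_c(O)=0$ from (H2), and the lemma follows from (H1).
\end{proof}

From now on, $f:X\to A$ is as in Theorem \ref{thm:main}. Write $A=V/\Gamma$, fix a Hermitian norm on $V$, and identify $H^0(A,\Omega^1_A)$ with the complex dual $V^*$. Put $Y:=X\times_AV$. Then $X=Y/\Gamma$, and the projection $\pi:Y\to V$ is proper. Choose a Hermitian metric on $X$ and pull it back to $Y$. For $\omega\in V^*\setminus\{0\}$, set
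\[ u_\omega:=\re(\omega\circ\pi),\qquad \xi_\omega:=\operatorname{grad}u_\omega,\qquad D_\omega:=\pi(\{\xi_\omega=0\})\subseteq V. \]
The field $\xi_\omega$ is lifted from the compact manifold $X$, so it is complete. If $J$ denotes the complex structure, then $d(\omega\circ\pi)=du_\omega-i\,du_\omega\circ J$. Hence the zeros of $\xi_\omega$ are the points above the zeros of $f^*\omega$. Moreover, as $J\xi_\omega$ is orthogonal to $\xi_\omega$,
\begin{equation}\label{eq:real}
d(\omega\circ\pi)(\xi_\omega)=|\xi_\omega|^2.
\end{equation}

The simplicity of $A$ enters only through the following well-known fact, whose short proof is recalled in the appendix.

\begin{lemma}\label{lem:finite}
For $\omega\neq0$, the set $D_\omega$ is a finite union of cosets of $\Gamma$.
\end{lemma}

It allows us to modify $\pi$ so that it becomes locally constant near the zeros of $\xi_\omega$.

\begin{lemma}\label{lem:sigma}
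For $\omega\neq0$, there is a smooth map $r:V\to V$ such that $\sigma:=r\circ\pi$ has the following properties. The difference $\sigma-\pi$ is bounded and vanishes on $\pi^{-1}(D_\omega)$, and there are a constant $C>0$ and an open neighborhood $U\subseteq V^*\setminus\{0\}$ of $\omega$ with
\begin{equation}\label{eq:sigma}
|d\sigma(\xi_\eta)|\leq C|\xi_\eta|^2\quad\text{for all }\eta\in U.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a bump function on $V$ which equals $1$ near $0$, and put
\[ r(z):=z-\sum_{a\in D_\omega}\chi(z-a)\,(z-a). \]
By Lemma \ref{lem:finite}, we can arrange that the functions $\chi(z-a)$ have disjoint supports. Then $r-\mathrm{id}$ is $\Gamma$-periodic, and $r\equiv a$ near each $a\in D_\omega$. So $\|d\sigma\|$ descends to a continuous function on $X$ whose support $K$ contains no zero of $f^*\omega$. As $K$ is compact, $|\xi_\eta|$ has a positive lower bound on $K$, uniformly for $\eta$ near $\omega$. Thus $\|d\sigma\|\leq C|\xi_\eta|$ for such $\eta$ and some $C>0$, which gives \eqref{eq:sigma}.
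\end{proof}

\begin{definition}
A form $\omega\neq0$ is \emph{generic} if $\omega(b-a)\notin\R_{>0}$ for all $a,b\in D_\omega$. A function $w=\psi\circ\pi$, with $\psi:V\to\R$ smooth, is \emph{adapted} to $\omega$ if $dw(\xi_\omega)\geq\varepsilon|\xi_\omega|^2$ for some constant $\varepsilon>0$.
\end{definition}

The set $D_{e^{i\theta}\omega}=D_\omega$ is countable. Hence, for any $\omega\neq0$, the form $e^{i\theta}\omega$ is generic for all but countably many $\theta\in\R$.

\begin{lemma}\label{lem:stable}
Let $\omega$ be generic, let $\phi_s$ be the flow of $\xi_\omega$, and put
\[ W_a:=\{y\in Y\mid \pi(\phi_sy)\to a\text{ as }s\to\infty\}\quad\text{for }a\in D_\omega. \]
If $w=\psi\circ\pi$ is adapted to $\omega$, then $T:=T(w,t)$ is the disjoint union of the sets $W_a$ with $\psi(a)\leq t$, and each of them is open and closed in $T$.
\end{lemma}

\begin{proof}
For $y\in W_a$, the function $w(\phi_sy)$ is nondecreasing with limit $\psi(a)$. So $W_a$ lies in $T$ if $\psi(a)\leq t$, and is disjoint from $T$ otherwise.

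Let $y\in T$. Since $w$ is adapted,
\[ E(y):=\int_0^\infty|\xi_\omega(\phi_sy)|^2\,ds\leq\frac{t-w(y)}{\varepsilon}. \]
The integrand has bounded derivative, because $X$ is compact, so it tends to $0$. Take $\sigma$ and $C$ from Lemma \ref{lem:sigma}. By \eqref{eq:sigma}, the path $\sigma(\phi_sy)$, $s\geq0$, has length at most $CE(y)$ and hence converges to some $a\in V$. The forward orbit of $y$ is then relatively compact, since $\sigma-\pi$ is bounded and $\pi$ is proper. Each of its limit points $z$ as $s\to\infty$ is a zero of $\xi_\omega$, so that $\pi(z)=\sigma(z)=a$. Therefore $a\in D_\omega$ and $y\in W_a$. By \eqref{eq:real} and the bound on the length,
\begin{equation}\label{eq:energy}
\omega(a-\pi(y))=E(y)\geq C^{-1}|a-\sigma(y)|.
\end{equation}

It remains to see that $W_a$ is open in $T$. If not, some $y\in W_a$ is a limit of points $y_n\in W_{a_n}\subseteq T$ with $a_n\neq a$. The numbers $E(y_n)$ are bounded, hence so are the $a_n$ by \eqref{eq:energy}. By Lemma \ref{lem:finite}, we may pass to a subsequence and assume that all $a_n$ equal one point $b\neq a$. Apply \eqref{eq:energy} to $\phi_sy_n\in W_b$, and let first $n\to\infty$ and then $s\to\infty$. We find that $\omega(b-a)$ is real and at least $C^{-1}|b-a|>0$. This is impossible, as $\omega$ is generic.
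\end{proof}

\begin{corollary}\label{cor:transfer}
Let $w_1$ and $w_2$ be adapted to the same generic form $\omega$. If $w_1$ is almost acyclic, then $w_2$ is acyclic.
\end{corollary}

\begin{proof}
Write $w_j=\psi_j\circ\pi$. By Lemmas \ref{lem:flow} and \ref{lem:stable}, restriction gives isomorphisms
\begin{equation}\label{eq:split}
H^*_c(\{w_j\leq t\})\cong\bigoplus_{a\in D_\omega,\ \psi_j(a)\leq t}H^*_c(W_a),
\end{equation}
where the sets $W_a$ depend only on $\omega$. Choose an acyclic function $w$ and a constant $c$ with $|w-w_1|\leq c$. For $a\in D_\omega$ and $t=\psi_1(a)$, we have closed inclusions
\[ W_a\subseteq\{w\leq t+c\}\subseteq\{w_1\leq t+2c\}. \]
The restriction map from the largest of these sets to $W_a$ is surjective by \eqref{eq:split}, and it factors through $H^*_c(\{w\leq t+c\})=0$. So $H^*_c(W_a)=0$ for all $a$, and \eqref{eq:split} shows that $w_2$ is acyclic.
\end{proof}

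\section{The proof}

We keep the notation of the previous section. We first show that a single closed one-form without zeros controls the preimages of all half-spaces in $V$.

\begin{proposition}\label{prop:acyclic}
If \textup{(B)} holds, then $V\neq0$ and $u_\omega$ is acyclic for every $\omega\in V^*\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $N$ be the set of all $\omega\neq0$ such that $u_\omega$ is almost acyclic. By (B), there is a form $\alpha=f^*\re\omega+dh$ without zeros, where $\omega\in V^*$ and $h:X\to\R$ is smooth. Here $\omega\neq0$, since $h$ has a maximum. On $Y$, the form $\alpha$ has the primitive $w=u_\omega+h$. The gradient of $w$ is lifted from $X$, so it is complete and its length has a positive lower bound. Hence $w\to\infty$ along every gradient line, and all sets $T(w,t)$ for this flow are empty. By Lemma \ref{lem:flow}, $w$ is acyclic. As $h$ is bounded, $N$ is not empty.

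Now fix any $\omega_0\neq0$, and take $\sigma$, $C$ and $U$ from Lemma \ref{lem:sigma} for $\omega_0$. Shrink $U$ so that its diameter in the operator norm is at most $1/(2C)$. We claim:
\begin{equation}\label{eq:claim}
\text{if $\omega_1\in U\cap N$, then $u_{\omega_2}$ is acyclic for every $\omega_2\in U$.}
\end{equation}
To see this, choose a small $\theta$ such that $\cos\theta>0$ and $\eta:=e^{i\theta}\omega_2$ is generic and lies in $U$. Put
\[ w_1:=u_\eta+\re\bigl((\omega_1-\eta)\circ\sigma\bigr),\qquad w_2:=u_{\omega_2}. \]
Both functions are pulled back from $V$, and \eqref{eq:real} and \eqref{eq:sigma} give
\[ dw_1(\xi_\eta)\geq\tfrac12|\xi_\eta|^2,\qquad dw_2(\xi_\eta)=\cos\theta\cdot|\xi_\eta|^2. \]
So both are adapted to $\eta$. The difference $w_1-u_{\omega_1}=\re((\omega_1-\eta)\circ(\sigma-\pi))$ is bounded, so $w_1$ is almost acyclic. Corollary \ref{cor:transfer} now proves \eqref{eq:claim}.

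By \eqref{eq:claim}, each such $U$ is either contained in $N$ or disjoint from it. Since $V^*\setminus\{0\}$ is connected, it equals $N$. A second application of \eqref{eq:claim} shows that every $u_\omega$ is acyclic.
\end{proof}

Next we pass from half-spaces to balls.

\begin{lemma}\label{lem:balls}
Suppose that $V\neq0$ and that $u_\omega$ is acyclic for every $\omega\neq0$. Then $H_*(\pi^{-1}(B))\to H_*(Y)$ is an isomorphism for every open ball $B\subset V$.
\end{lemma}

\begin{proof}
Let $B$ have center $a$ and radius $\rho$. Write $\langle\ ,\ \rangle$ for the real inner product on $V$ and $S$ for the unit sphere, and consider the closed set
\[ P:=\{(y,e)\in Y\times S\mid\langle e,\pi(y)-a\rangle\leq-\rho\}. \]
Every real linear form on $V$ is the real part of a complex one. So each fiber of $P\to S$ is a sublevel set of some $u_\omega$, and $H^*_c(P)=0$ by (H2).

The other projection $P\to Y$ is proper. Its fiber over $y$ is empty, a point, or a closed spherical cap, according as $|\pi(y)-a|$ is less than, equal to, or greater than $\rho$. By (H2) again,
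\[ H^*_c(Y\setminus\pi^{-1}(B))\cong H^*_c(P)=0. \]
Thus $H^*_c(\pi^{-1}(B))\to H^*_c(Y)$ is an isomorphism by (H1). On an oriented $m$-manifold, Poincar\'e duality $H^i_c\cong H_{m-i}$ is compatible with open inclusions \cite[\S 3.3]{Hat}, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:bundle}
If \textup{(B)} holds, then $f$ is a $\Z$-homology fiber bundle.
\end{corollary}

\begin{proof}
Let $a\in V$ and $F:=\pi^{-1}(a)$. The analytic set $F$ is a subcomplex of a triangulation of $Y$ \cite{Loj}, so it is a deformation retract of an open neighborhood $O\subseteq Y$. As $\pi$ is proper, $\pi^{-1}(B)\subseteq O$ for a small ball $B$ around $a$. Consider the maps
\[ H_*(F)\to H_*(\pi^{-1}(B))\to H_*(O)\to H_*(Y). \]
The composite of the first two is bijective. So is the composite of the last two, by Proposition \ref{prop:acyclic} and Lemma \ref{lem:balls}. Hence the middle map is both surjective and injective, and all three maps are bijective.

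Thus the inclusions into $Y$ of all fibers of $\pi$, and of the preimages of all open balls, are homology isomorphisms. It follows that $H_*(\pi^{-1}(a))\to H_*(\pi^{-1}(B))$ is bijective for every open ball $B$ and every $a\in B$. Over the images of the balls that embed into $A$, the map $f$ is identified with $\pi$, and these images cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Corollary \ref{cor:bundle}. Condition (A) implies (B), because $f^*\omega$ and its real part have the same zeros. Suppose that (B) holds and that Conjecture \ref{conj:BK} holds for $f$. Then $f$ is a submersion by Corollary \ref{cor:bundle}, and $A\neq0$ by Proposition \ref{prop:acyclic}. So any nonzero $\omega\in H^0(A,\Omega^1_A)$ satisfies (A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We argue as in \cite{SY}. If (B) holds, then $f$ is a $\Z$-homology fiber bundle. It is therefore surjective, of relative dimension $0$ or $1$. In the first case all fibers have the homology of $\deg f$ points, so they consist of $\deg f$ points and $f$ is unramified. In the second case Conjecture \ref{conj:BK} holds by \cite[Proposition 10]{BK}. Theorem \ref{thm:main} now gives (A). The last assertion follows because $b_1(X)=2\dim\Alb(X)$.
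\end{proof}

\appendix

\section{One-forms pulled back from simple tori}

For completeness we prove Lemma \ref{lem:finite}. The argument with the generated subtorus is standard, compare \cite[Proposition 3.1]{HK} and the appendix of \cite{SY}.

\begin{proof}[Proof of Lemma \ref{lem:finite}]
The zero locus of $f^*\omega$ is a compact analytic set, so it has finitely many irreducible components. It suffices to show that $f$ maps each component $Z$ to a point.

A holomorphic function is locally constant on its critical locus, because it is constant on the smooth part of each local irreducible component. Any two points of $Z$ are joined by a path in $Z$, and $\omega\circ\pi$ is therefore constant on a lift of this path to $Y$. Hence the difference set $G_1:=f(Z)-f(Z)$ lies in the image $H\subseteq A$ of $\ker\omega$. This is a proper subgroup, since $A/H\cong\C/\omega(\Gamma)$ and $\omega(\Gamma)$ is countable.

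The $k$-fold sum $G_k:=G_1+\dots+G_1$ is a holomorphic image of $Z^{2k}$. By Remmert's proper mapping theorem it is an irreducible closed analytic subset of $A$. As $0\in G_1$, the sets $G_k$ increase, and they stabilize for reasons of dimension. Since $G_1=-G_1$, their union is a connected closed analytic subgroup of $A$, that is, a subtorus. It lies in $H\neq A$, so it is zero because $A$ is simple. Thus $f(Z)$ is a point.
\end{proof}

\end{document}
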